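\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\mods}[1]{#1\text{-}\mathrm{mod}}

\begin{document}

\title[Hennings TQFTs for Decorated Cobordisms]{A Short Construction of Hennings TQFTs for Decorated Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 De Renzi, Martel, and Wang associated with each factorizable ribbon Hopf $G$-bialgebra a TQFT for connected framed cobordisms carrying a cohomology class with coefficients in $G$. We give a simpler proof of their theorem. It needs no generators for the cobordism category, and it replaces the structure theory of integrals by one short computation. The proof rests on two local rules for beads, and on the fact that a surgery component can be reversed by one handle slide and two cancellation moves.
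\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Invariants of Hennings type are computed by placing elements of a Hopf algebra, called \textit{beads}, on a surgery diagram, multiplying them along each component, and applying an integral. The recipe is elementary. The proof that it defines a TQFT usually draws on much more, both from the theory of Hopf algebras and from the structure of cobordism categories.

In this paper, we show how little of this is needed, even when cobordisms carry cohomology classes with coefficients in an abelian group $G$. We reprove the main result of De Renzi, Martel, and Wang \cite[Theorems~1.1 \& 4.2]{DMW24}, under the same hypotheses and with the same algorithm. Definitions are recalled in Sections~\ref{S:cobordisms} and \ref{S:algebra}, and the explicit statement is Theorem~\ref{T:main}.

\begin{theorem}[De Renzi--Martel--Wang]\label{T:intro}
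 Let $H = \{ H_\alpha^\beta \mid \alpha,\beta \in G \}$ be a factorizable ribbon Hopf $G$-bialgebra, and set $H_0^\oplus = \bigoplus_\beta H_0^\beta$. There is a braided monoidal functor
 \[
  J_H : 3\Cob^G \to \mods{H_0^\oplus}
 \]
 which sends surfaces to tensor products of the adjoint modules $H_\alpha^\beta$, and which is computed on cobordisms by the bead algorithm.
\end{theorem}

\subsection{State of the art}

Beads come from Lawrence's universal link invariant \cite{La89}, which Hennings used to define invariants of closed $3$-manifolds \cite{He96}. Graded versions are due to Ohtsuki \cite{Oh93} and Virelizier \cite{Vi00, Vi01}; see Geer, Ha, and Patureau \cite{GHP22} for the abelian case. Kerler and Lyubashenko \cite{KL01} extended the ungraded invariants to connected cobordisms, and Habiro \cite{Ha05} described this extension in terms of tangles in handlebodies. Beliakova and De Renzi \cite{BD21} derived it from the algebraic presentation of the cobordism category found by Bobtcheva and Piergallini \cite{BP11}. More recently, De Renzi \cite[Section~4.1 \& Appendix~A]{De26} constructed it without that presentation, from the universal property of the adjoint end. His input is a finite modular category, so his result does not cover Theorem~\ref{T:intro}, where $G$ may be infinite.

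The only proof of Theorem~\ref{T:intro} that we know is the original one. Besides Kirby calculus, it has three ingredients. The first is a list of properties of the integral, obtained from graded analogues of theorems of Radford \cite{Ra12} and of Kauffman and Radford \cite{KR93}. The second is an argument for reversing surgery components, which combines these properties with the \textit{handle trick} of \cite{BD21} and with Alexander's theorem on closed braids. The third is Kerler's theorem on generators of the cobordism category \cite{Ke01}, which reduces $H_0^\oplus$-linearity to a computation for each of nine families of morphisms.

\subsection{Main results}

Our proof dispenses with these three ingredients.
\begin{itemize}
 \item Reversing a surgery component is a consequence of the other moves (Lemma~\ref{L:rung}), so it needs no algebraic verification. In particular, we never compare the pivotal element with the distinguished grouplike element.
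 \item The only property of the integral we need, beyond its axioms, is then a trace property. We prove it directly (Lemma~\ref{L:trace}).
 \item Two local rules (Lemmas~\ref{L:row} and \ref{L:cable}), which are needed for invariance in any case, also give $H_0^\oplus$-linearity and functoriality for all tangles at once.
\end{itemize}
We also supply two steps that are left implicit in \cite{DMW24}: Kirby moves have to match the cohomology classes (Proposition~\ref{P:presentation}), and signatures have to match Maslov indices (Lemma~\ref{L:signature} and Remark~\ref{R:signature}).

Apart from the definition of the cobordism category, we quote four results: the basic identities for antipodes, R-matrices, and pivotal elements \cite{Vi00}, Reidemeister's theorem, Roberts' version of Kirby's theorem \cite{Ro97}, and Wall's signature formula \cite{Wa69}. No statement of \cite{DMW24} is used.

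The local rules are classical, and we include their proofs for completeness. Their use for adjoint invariance and for composition follows Habiro's treatment of the ungraded case \cite{Ha05}, and graded cabling formulas for links appear in \cite{Vi01, GHP22}. Lemma~\ref{L:trace} adapts a standard argument for unimodular Hopf algebras, compare \cite[Chapter~10]{Ra12} and \cite[Section~4]{Vi00}. The computations for slides and cancellations are those of \cite{He96} and \cite{DMW24}. Lemma~\ref{L:rung} is elementary Kirby calculus, akin to the handle trick, but we have not seen it used to remove orientation reversal from the list of moves.

\subsection{Structure of the paper}

Section~\ref{S:cobordisms} contains the topology, and Section~\ref{S:algebra} the algebra. In Section~\ref{S:construction} we define $J_H$, prove the theorem, and compare our conventions with those of \cite{DMW24}.

\section{Decorated connected framed cobordisms}\label{S:cobordisms}

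Manifolds are compact, smooth, and oriented. An object $(\Sigma,\vartheta,\calL)$ of $3\Cob^G$ consists of a connected surface with one boundary circle, a class $\vartheta \in H^1(\Sigma;G)$, and a Lagrangian $\calL \subset H_1(\Sigma;\R)$. A morphism $(M,\omega,n)$ to $(\Sigma',\vartheta',\calL')$ consists of a connected $3$-manifold with boundary $-\Sigma \cup (S^1 \times [0,1]) \cup \Sigma'$, a class $\omega \in H^1(M;G)$ extending $\vartheta$ and $\vartheta'$, and an integer. It is taken up to diffeomorphisms that fix the boundary and preserve $\omega$. Composition glues manifolds and classes, and the integer of the composite is
\begin{equation}\label{E:Maslov}
 n + n' - \mu \bigl( M_* \calL, \calL', (M')^* \calL'' \bigr).
\end{equation}
Here $\mu$ is the Maslov index, $M_* \calL$ is the space of classes in $H_1(\Sigma';\R)$ that are homologous in $M$ to an element of $\calL$, and $(M')^* \calL''$ is defined in the same way.

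\subsection{Top tangles in handlebodies}

Let $P_g \subset \R^2$ be a square with $g$ U-shaped bands attached side by side to its lower edge. Let $V_g = P_g \times [0,1] \subset \R^3$, and let $\Sigma_g \subset \partial V_g$ be the bottom face of this handlebody, which has genus $g$. We orient the core of each band down its right leg and up its left leg. Let $a_i \subset \Sigma_g$ be a positive meridian of the $i$th core, and let $b_i \subset \Sigma_g$ go around the $i$th hole, parallel to the core. A \textit{standard object} is $(\Sigma_g,\vartheta,\calL_g)$, where $\calL_g$ is spanned by the curves $a_i$. It is determined by the values $\alpha_i = \vartheta(a_i)$ and $\beta_i = \vartheta(b_i)$. Every object is isomorphic to a standard one through a mapping cylinder, so we work with standard objects only.

A \textit{top tangle} $T \subset V_g$ is an oriented framed tangle made of circles and of arcs $A_1,\ldots,A_{g'}$, where $A_j$ runs from the $2j$th to the $(2j-1)$th of $2g'$ aligned points on the top face. The framing identifies a neighborhood of the top face and of the arcs with $V_{g'}$. Removing this neighborhood and performing surgery on the circles gives a cobordism $M(T)$ from $\Sigma_g$ to $\Sigma_{g'}$.

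A \textit{decoration} of $T$ is a class $\omega \in H^1(M(T);G)$. We write $\alpha_i,\beta_i$ and $\alpha'_j,\beta'_j$ for its values on the standard curves of $\Sigma_g$ and $\Sigma_{g'}$. The \textit{label} $\xi_X$ of a component $X$ is the value of $\omega$ on a positive meridian of $X$. Thus $A_j$ has label $\alpha'_j$, and $\alpha_i$ is the signed sum of the labels of the strands passing through the $i$th band. Close up the arcs along the top face, and let $\ell_X$ be the longitude of $X$ given by the framing. Expanding $\ell_X$ in terms of meridians and of the curves $b_i$, we get
\begin{equation}\label{E:longitude}
 \sum_i w_i(X) \beta_i + \sum_Y \lk(X,Y) \xi_Y = \omega(\ell_X) =
 \begin{cases}
  \beta'_j & \text{if } X = A_j, \\
  0 & \text{if $X$ is a circle,}
 \end{cases}
\end{equation}
where $w_i(X)$ counts with signs the passages of $X$ through the $i$th band, and $\lk(X,X)$ is the framing.

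If $T' \subset V_{g'}$ is another top tangle, then $T' \circ T$ is the union of the circles of $T$ with the image of $T'$ in the above neighborhood, so that $M(T' \circ T) = M(T) \cup_{\Sigma_{g'}} M(T')$. The identity is presented by $g$ arcs running once along the $g$ cores. The braided monoidal structure is that of \cite{CY94, Ke01}. The tensor product is boundary connected sum, which juxtaposes tangles and adds integers. The braiding has integer $0$, and is obtained from the identity tangle in $V_{g+h}$ by crossing the first $2g$ ends over the last $2h$.

\subsection{Kirby moves}

We use the following moves on top tangles, and their inverses.
\begin{itemize}
 \item[(B)] \textit{Blow-up.} Add a split unknot with framing $\pm 1$.
 \item[(S)] \textit{Slide.} Divide the framing parallel of a circle $K$ into two arcs $\gamma$ and $\gamma'$. If another component $X$ contains $\gamma$, with the framing induced by $K$, replace $\gamma$ by $\gamma'$.
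 \item[(C)] \textit{Cancellation.} Remove a circle $K$ together with a $0$-framed meridian $K^*$ of $K$ that satisfies $\lk(K,K^*) = -1$.
\end{itemize}
Up to isotopy, the length of $\gamma$ is irrelevant, and (S) is the usual slide of $X$ over $K$. Each move comes with a diffeomorphism of cobordisms that is the identity outside a ball or a neighborhood of $K$. We use it to transport decorations. Labels of components other than $K$ do not change. If $X$ runs along $\gamma'$ in the direction of $K$, then (S) subtracts $\xi_X$ from $\xi_K$, because a former meridian of $K$ now encircles both $K$ and $X$.

\begin{theorem}[{\cite[Introduction \& Theorem~1]{Ro97}}]\label{T:Roberts}
 Let $N$ be a connected $3$-manifold with boundary. Every connected $3$-manifold with the same boundary is obtained, relative to the boundary, by surgery on a framed link in $N$. Any two such links are related, as unoriented links, by isotopies, blow-ups, handle slides, cancellations, and their inverses.
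\end{theorem}

\begin{lemma}\label{L:rung}
 Using isotopies and the moves {\rm (S)} and {\rm (C)}, one can
 \begin{enumerate}
  \item turn any arc of a top tangle into a small cup just below the top face, without moving the other arcs;
  \item reverse the orientation of any circle, without changing anything else.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Draw the tangle with the blackboard framing, and let $X$ be the given component. Draw a short horizontal rung $\gamma'$ with endpoints on $X$. If $X$ is an arc, put it between the two ends, as in the letter~H. If $X$ is a circle, put it just below a maximum, as in the letter~A. Let $\rho$ be the small part of $X$ above the rung, and let $\gamma$ be the rest of $X$.

 Let $K$ be the blackboard parallel of $\gamma \cup \gamma'$ that passes just below the rung, oriented against $X$ along $\gamma$. Use (C) to add $K$ and a meridian $K^*$, placed so that it encircles both $K$ and the rung. Then use (S) to replace $\gamma$ by $\gamma'$. Now $X = \rho \cup \gamma'$, which proves (1).

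 If $X$ is a circle, it has become a $0$-framed meridian of $K^*$. It runs along the rung in the direction of $K$, so $\lk(K^*,X) = \lk(K^*,K) = -1$. Use (C) to remove $K^*$ and $X$. What remains is $K$, which is isotopic to the original $X$ with the opposite orientation.
\end{proof}

Theorem~\ref{T:Roberts} does not say which diffeomorphism the moves induce, so they might carry $\omega$ to the wrong class. We avoid this problem by drilling until all homology comes from the boundary.

\begin{proposition}\label{P:presentation}
 Every pair $(M,\omega)$ between standard objects is presented by a decorated top tangle. Two presentations of the same pair become related by isotopies and the moves {\rm (B)}, {\rm (S)}, {\rm (C)} after suitable arcs with label $0$ are added to both, with endpoints to the right of the existing ones.
\end{proposition}

\begin{proof}
 Let $N$ be the exterior of $g'$ small cups in $V_g$. Theorem~\ref{T:Roberts} for $N$ gives the first claim. Together with Lemma~\ref{L:rung}, it also shows that any two undecorated top tangles presenting the same cobordism are related by our moves. Indeed, part (1) reduces to links in $N$, and part (2) lets us adjust orientations whenever needed.

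 Now let $f : M(T) \to M(T')$ fix the boundary and match the decorations. Choose disjoint framed arcs $Z \subset M(T)$, with endpoints as in the statement, whose closures generate $H_1(M(T))$. Push $Z$ and $f(Z)$ off the surgery solid tori. Then $T \cup Z$ and $T' \cup f(Z)$, with the restricted decorations, present the same pair, and the new arcs have label $0$. The underlying tangles are related by moves. The group $H_1(M(T \cup Z))$ is generated by the meridians and longitudes of $Z$, which lie in the boundary. Decorations are therefore determined by their boundary values, so the moves match them.
\end{proof}

\subsection{Signatures}

Let $W(T)$ be obtained from $V_g \times [0,1]$ by attaching $2$-handles along the circles of $T$, and let $\sigma(T)$ be its signature. The intersection form of $W(T)$ is the linking matrix of the circles, restricted to those linear combinations that are null-homologous in $V_g$.

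Wall's formula \cite{Wa69} reads as follows. Suppose that $4$-manifolds $W_\pm$ are glued along a $3$-manifold $Y_0$, where $\partial W_\pm = Y_0 \cup_F Y_\pm$ and $F = \partial Y_0 = \partial Y_\pm$. Then
\[
 \sigma(W_- \cup W_+) = \sigma(W_-) + \sigma(W_+) - \mu(L_-,L_0,L_+),
\]
where $L_\bullet$ is the kernel of $H_1(F;\R) \to H_1(Y_\bullet;\R)$. This fixes our sign convention for $\mu$. The opposite convention in \eqref{E:Maslov} gives an isomorphic category, via $n \mapsto -n$.

\begin{lemma}\label{L:signature}
 The integer $\sigma(T)$ is preserved by {\rm (S)} and {\rm (C)}, and {\rm (B)} changes it by the framing of the new unknot. Moreover,
 \begin{equation}\label{E:Wall}
  \sigma(T' \circ T) = \sigma(T) + \sigma(T') - \mu \bigl( M(T)_* \calL_g, \calL_{g'}, M(T')^* \calL_{g''} \bigr).
 \end{equation}
\end{lemma}

\begin{proof}
 Slides do not change $W(T)$, and blow-ups add a summand $(\pm 1)$ to its form. In (C), the class $e$ of $K^*$ is isotropic, and the move replaces the form by the one induced on $e^\perp / \R e$, which has the same signature. For \eqref{E:Wall}, apply Wall's formula to $W(T' \circ T) = W(T) \cup_{V_{g'}} W(T')$, where $Y_- = V_g \cup M(T)$, $Y_0 = V_{g'}$, and $Y_+ = M(T') \cup V_{g''}$.
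\end{proof}

\section{Hopf group-bialgebras}\label{S:algebra}

We restate the definitions of \cite[Section~3]{DMW24}, writing $H_\alpha$ for the sum denoted there by $H_\alpha^\oplus$. A \textit{Hopf $G$-bialgebra} over a field $\Bbbk$ is a family of $G$-graded unital algebras $H_\alpha = \bigoplus_{\beta \in G} H_\alpha^\beta$, for $\alpha \in G$, together with algebra maps $\Delta : H_{\alpha+\alpha'} \to H_\alpha \otimes H_{\alpha'}$ and $\varepsilon : H_0 \to \Bbbk$, and linear maps $S : H_\alpha \to H_{-\alpha}$. These satisfy the usual coassociativity, counit, and antipode axioms, as well as
\[
 \Delta(H_{\alpha+\alpha'}^\beta) \subset H_\alpha^\beta \otimes H_{\alpha'}^\beta, \qquad S(H_\alpha^\beta) \subset H_{-\alpha}^{-\beta}.
\]
The upper index is called the \textit{degree}. We write $x_{(1)} \otimes \ldots \otimes x_{(k)}$ for iterated coproducts, and we omit sums. We also omit lower indices: each identity is meant for all lower indices for which it makes sense.

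\subsection{Ribbon structures}

As in \cite{DMW24}, we assume that $2$ is invertible on $G$; see also Remark~\ref{R:half}. A \textit{ribbon structure} consists of invertible elements
\[
 R = R' \otimes R'' \in H_\alpha^{\beta/2} \otimes H_\beta^{\alpha/2}, \qquad v \in H_\alpha^{-\alpha}
\]
for all $\alpha,\beta \in G$, such that $v$ is central and
\begin{gather}
 R \Delta(x) = \Delta^\op(x) R, \label{E:R-comm} \\
 (\Delta \otimes \id)(R) = R_{13} R_{23}, \qquad (\id \otimes \Delta)(R) = R_{13} R_{12}, \label{E:R-cable} \\
 v^2 = u S(u), \quad \Delta(v) = (v \otimes v)(R_{21} R)^{-1}, \quad \varepsilon(v) = 1, \quad S(v) = v, \nonumber
\end{gather}
where $u = S(R'') R'$. The \textit{pivotal element} $\kappa = u v^{-1}$ has degree $0$.

Forgetting degrees, we obtain a ribbon Hopf $G$-coalgebra with trivial crossing. By \cite[Lemma~1.1 \& Section~6]{Vi00}, the antipode is bijective and reverses products and coproducts, $\kappa$ is grouplike, and
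\begin{gather*}
 S^2(x) = \kappa x \kappa^{-1}, \qquad u^{-1} = R'' S^2(R'), \\
 (\varepsilon \otimes \id)(R) = 1 = (\id \otimes \varepsilon)(R), \qquad (S \otimes S)(R) = R.
\end{gather*}
It follows that $R'' \kappa R' = u^{-1} \kappa = v^{-1}$. Applying $S$, we get
\begin{equation}\label{E:curl}
 R'' \kappa R' = v^{-1} = R' \kappa^{-1} R''.
\end{equation}

The category $\mods{H_0}$ of left modules has braiding $x \otimes y \mapsto R'' y \otimes R' x$. Each $H_\alpha^\beta$ is a module for the \textit{adjoint action} $z \triangleright x = z_{(1)} x S(z_{(2)})$.

\subsection{Factorizability}

A ribbon Hopf $G$-bialgebra is \textit{factorizable} if there are linear forms $\lambda : H_\alpha^0 \to \Bbbk$ and elements $\Lambda^\alpha \in H_0^\alpha$ such that
\begin{gather}
 x_{(1)} \lambda(x_{(2)}) = \lambda(x) 1, \tag{I1}\label{E:I1} \\
 y \Lambda^\beta = \varepsilon(y) \Lambda^{\alpha+\beta} \quad \text{for } y \in H_0^\alpha, \tag{I2}\label{E:I2} \\
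 S(\Lambda^\alpha) = \Lambda^{-\alpha}, \tag{I3}\label{E:I3} \\
 \lambda(\Lambda^0) = 1, \tag{I4}\label{E:I4} \\
 \bigl( (\lambda \circ S) \otimes \id \bigr)(R_{21} R) = \Lambda^\alpha \quad \text{for } R_{21} R \in H_\alpha \otimes H_0. \tag{I5}\label{E:I5}
\end{gather}
We extend $\lambda$ by zero in non-zero degrees, which preserves \eqref{E:I1}. Applying $S$ to \eqref{E:I2} shows that $\Lambda^\beta y = \varepsilon(y) \Lambda^{\alpha+\beta}$ as well.

\begin{lemma}\label{L:trace}
 The form $\tau(x) = \lambda(x \kappa^{-1})$ satisfies $\tau(yz) = \tau(zy)$ for all $y,z \in H_\alpha$.
\end{lemma}

\begin{proof}
 Let $y \in H_\alpha^\beta$ and $\Lambda = \Lambda^{-\beta}$, with $\Delta(\Lambda) \in H_{-\alpha} \otimes H_\alpha$. The antipode axiom, \eqref{E:I1}, \eqref{E:I2}, and \eqref{E:I4} give
 \begin{align}
  \Lambda_{(1)} \lambda(y \Lambda_{(2)})
  &= S(y_{(1)}) y_{(2)} \Lambda_{(1)} \lambda(y_{(3)} \Lambda_{(2)}) \nonumber \\
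  &= S(y_{(1)}) \lambda(y_{(2)} \Lambda) = S(y), \label{E:Frobenius} \\
  \Lambda_{(1)} \lambda(\Lambda_{(2)} y)
  &= \Lambda_{(1)} y_{(2)} S^{-1}(y_{(1)}) \lambda(\Lambda_{(2)} y_{(3)}) \nonumber \\
  &= S^{-1}(y_{(1)}) \lambda(\Lambda y_{(2)}) = S^{-1}(y). \nonumber
 \end{align}
 Hence the form $\varphi(z) = \lambda(yz) - \lambda(z S^2(y))$ satisfies $\Lambda_{(1)} \varphi(\Lambda_{(2)}) = 0$. By \eqref{E:I3} we have $\Lambda = S(\Lambda')$ for $\Lambda' = \Lambda^\beta$, so this becomes $\varphi(S(\Lambda'_{(1)})) \Lambda'_{(2)} = 0$. Multiply on the left by $z \in H_\alpha^{-\beta}$ and apply $\lambda$. Equation~\eqref{E:Frobenius}, for $z$ and $\Lambda'$, gives $\varphi(S^2(z)) = 0$. So $\varphi$ vanishes in degree $-\beta$, and it vanishes trivially in all other degrees. Therefore $\tau(yz) = \lambda(z \kappa^{-1} S^2(y)) = \tau(zy)$.
\end{proof}

Equation~\eqref{E:Frobenius} also shows that every $H_\alpha^\beta$ is finite-dimensional.

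\section{Construction of the TQFT functor}\label{S:construction}

Let $H$ be a factorizable ribbon Hopf $G$-bialgebra. We draw labeled tangles in $P_g$, with the blackboard framing and in general position with respect to the height. A \textit{bead} on a strand with label $\xi$ is an element of $H_\xi$ if the strand points up, and of $H_{-\xi}$ if it points down. Beads arise in two ways.
\begin{itemize}
 \item A crossing carries $R$ if the overpass joins south-west to north-east, and $R^{-1}$ otherwise. The first tensor factor lies on the overpass, and the second on the underpass.
 \item A \textit{row} $x$, on a horizontal segment meeting $k$ strands, consists of the beads $x_{(1)},\ldots,x_{(k)}$, from left to right. For $k = 0$ it is the scalar $\varepsilon(x)$.
\end{itemize}
The \textit{word} of a strand is obtained by following its orientation and writing, from right to left,
\begin{center}
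 \begin{tabular}{llcll}
  $x$ & for a bead $x$ passed upward, & & $\kappa$ & for a rightward maximum, \\
  $S(x)$ & for a bead $x$ passed downward, & & $\kappa^{-1}$ & for a rightward minimum.
 \end{tabular}
\end{center}
Leftward extrema contribute nothing. For either orientation, a bead $x$ just above a bead $y$ is equivalent to the single bead $xy$. The \textit{value} of a diagram with beads is
\[
 \prod_{\text{circles } K} \tau(\text{word of } K) \cdot \bigotimes_{j=1}^{g'} (\text{word of } A_j).
\]
By Lemma~\ref{L:trace}, it does not matter where we start reading a circle.

Fix a horizontal \textit{cut} across the left leg of each band of $P_g$. For a diagram of a decorated top tangle $(T,\omega)$, and for $x_i \in H_{\alpha_i}^{\beta_i}$, let
\[
 \langle T,\omega \rangle (x_1 \otimes \ldots \otimes x_g)
\]
be the value obtained after placing the row $x_i$ on the $i$th cut, for every $i$.

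\begin{lemma}\label{L:degree}
 In this diagram, the word of $A_j$ has degree $\beta'_j$, and the word of every circle has degree $0$.
\end{lemma}

\begin{proof}
 Each passage of a component $X$ through the $i$th cut contributes $\pm \beta_i$, according to its direction. Each passage through a crossing with a strand of $Y$ contributes $\pm \xi_Y/2$, according to the sign of the crossing; self-crossings are passed twice. The total is the left-hand side of \eqref{E:longitude}.
\end{proof}

\begin{theorem}\label{T:main}
 The scalar $\delta = \lambda(v^{-1})$, for $v \in H_0$, is non-zero, and the formulas
 \[
  J_H(\Sigma_g,\vartheta,\calL_g) = \bigotimes_{i=1}^g H_{\alpha_i}^{\beta_i}, \qquad
  J_H(M(T),\omega,n) = \delta^{n - \sigma(T)} \langle T,\omega \rangle
 \]
 define a braided monoidal functor $J_H : 3\Cob^G \to \mods{H_0}$.
\end{theorem}

\subsection{Rows and cables}

The next two lemmas hold for arbitrary labels and beads. They are identities between tensors with one factor for each strand involved.

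\begin{lemma}\label{L:row}
 Words do not change when a row is moved vertically past a crossing or an extremum.
\end{lemma}

\begin{proof}
 By coassociativity, it suffices to consider a row $x$ on two strands. For a crossing, the claim is \eqref{E:R-comm}. A leftward minimum, leftward maximum, rightward minimum, and rightward maximum carrying the row have the words
 \[
  x_{(1)} S(x_{(2)}), \qquad S(x_{(1)}) x_{(2)}, \qquad x_{(2)} \kappa^{-1} S(x_{(1)}), \qquad S(x_{(2)}) \kappa x_{(1)}.
 \]
 Since $S^2$ is conjugation by $\kappa$, the antipode axiom reduces these to $\varepsilon(x)$ times $1$, $1$, $\kappa^{-1}$, and $\kappa$, respectively.
\end{proof}

By \eqref{E:R-cable} and the counit identities for $R$, we also have:
\begin{itemize}
 \item[$(*)$] When $k \geqslant 0$ parallel strands cross $l \geqslant 0$ parallel strands, the beads merge into two rows, one on each bunch, given by the two factors of $R^{\pm 1}$.
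\end{itemize}

A \textit{hook} is a piece of strand that starts downward and ends upward. It may cross itself and the rest of the diagram. To \textit{cable} a hook is to replace it by $k \geqslant 0$ blackboard parallel copies, with any orientations, and with labels whose signed sum is the original label. Each bead of the hook that does not come from a crossing is replaced by the corresponding row. We number the copies from left to right at the final end of the hook.

\begin{lemma}\label{L:cable}
 If a hook with word $y$ is cabled, then the $i$th copy has word $y_{(i)}$ if it is oriented like the hook, and $\kappa^{-1} S(y_{(i)})$ otherwise. All other words are unchanged. In other terms, the cable has the same words as $k$ parallel strands in a band whose cut carries the row $y$.
\end{lemma}

\begin{proof}
 Suppose first that all copies are oriented like the hook. By $(*)$, every bead $x$ becomes a row. Where the hook points up, this row contributes $x_{(1)} \otimes \ldots \otimes x_{(k)}$. Where it points down, the order of the copies is reversed, and the row contributes $S(x_{(k)}) \otimes \ldots \otimes S(x_{(1)})$, which is the iterated coproduct of $S(x)$. The claim follows, because $\kappa$ is grouplike and $\Delta$ and $\varepsilon$ are multiplicative.

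 It remains to reverse a hook with word $y = y_m \cdots y_1$, with one letter for each bead or extremum. Reversing the orientation and the sign of the label leaves the beads unchanged. Set $d_j = 1$ if the hook points down after the $j$th letter, and $d_j = 0$ otherwise. The reading rules show that the $j$th letter becomes $\kappa^{-d_{j-1}} S(y_j) \kappa^{d_j}$. Indeed, this expression exchanges $x$ with $S(x)$ at a bead, $1$ with $\kappa$ at a maximum, and $1$ with $\kappa^{-1}$ at a minimum. The new letters are multiplied in the opposite order, so the product telescopes to $\kappa^{-d_0} S(y) \kappa^{d_m} = \kappa^{-1} S(y)$.
\end{proof}

The case $k = 0$ says that applying $\varepsilon$ to the word of a component with label $0$ erases that component. Note also that a hook with word $y$, closed up by a rightward maximum, is a circle which contributes $\tau(\kappa y) = \lambda(y)$.

\subsection{Proof of the invariance}

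\begin{proposition}\label{P:invariance}
 The map $\langle T,\omega \rangle$ is invariant under isotopy, {\rm (S)}, and {\rm (C)}. Moreover, $\delta \neq 0$, and a blow-up with framing $\pm 1$ multiplies $\langle T,\omega \rangle$ by $\delta^{\pm 1}$.
\end{proposition}

\begin{proof}
 \textit{Isotopy.} We use Reidemeister's theorem for framed diagrams with a height function \cite{FY89}, \cite[Chapter~I]{Tu94}, keeping the diagram in general position with respect to the cuts. Apart from deformations that affect no word, the following local changes have to be considered.
 \begin{itemize}
  \item A crossing or an extremum passes through a cut. This is Lemma~\ref{L:row}.
  \item A strand passes over or under a crossing or an extremum. By $(*)$, this is again Lemma~\ref{L:row}.
  \item A zigzag, or a pair of opposite crossings, disappears. This follows from $\kappa^{\pm 1} \kappa^{\mp 1} = 1$ and $R^{\pm 1} R^{\mp 1} = 1 \otimes 1$.
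  \item A positive curl moves from one side of an upward strand to the other. This is \eqref{E:curl}.
 \end{itemize}

 \textit{Slide.} Exchanging $\gamma$ and $\gamma'$ if necessary, we may assume that $X$ runs along $\gamma'$ in the direction of $K$. After an isotopy, $\gamma$ is a leftward minimum of $X$ lying just above a rightward maximum of $K$. The rest of $K$ is a hook, with word $y$ say, and $K$ contributes $\lambda(y)$. The slide doubles this hook: the outer copy replaces $\gamma$, and the inner copy belongs to $K$. By Lemma~\ref{L:cable}, the factor $\lambda(y)$ is replaced by the insertion of $y_{(1)} \lambda(y_{(2)})$ in the word of $X$. By \eqref{E:I1}, the value is the same.

 \textit{Cancellation.} The label of $K$ is $0$, because its meridian is the longitude of $K^*$. Draw $K^*$ as a small clockwise circle that clasps an upward strand of $K$ from the left. The two crossings carry $R_{21} R$, and $K^*$ passes them downward. By \eqref{E:I5}, we can replace $K^*$ by a bead $\Lambda^\alpha$ on $K$, where $-\alpha$ is the label of $K^*$. The word of $K$ is now $y \Lambda^\alpha$, where $y$ is its word without this bead. It has degree $0$ by Lemma~\ref{L:degree}, so $\tau(y \Lambda^\alpha) = \varepsilon(y) \lambda(\Lambda^0) = \varepsilon(y)$. This erases $K$.

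 \textit{Blow-up.} A split unknot $U_\pm$ with framing $\pm 1$ has label $0$, and contributes a scalar $\delta_\pm$. By \eqref{E:curl}, $\delta_+ = \delta$. Sliding $U_+$ over $U_-$ turns $U_+$ into a $0$-framed meridian of $U_-$ with linking number $-1$. The pair can then be removed by (C), so $\delta_+ \delta_- = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 \textit{Independence of the presentation.} By Lemma~\ref{L:degree}, the map $\langle T,\omega \rangle$ has the right target. By Proposition~\ref{P:invariance} and Lemma~\ref{L:signature}, the map $\delta^{-\sigma(T)} \langle T,\omega \rangle$ is invariant under all moves. Given two presentations of $(M,\omega)$, it therefore agrees on their enlargements from Proposition~\ref{P:presentation}. The added arcs do not affect $\sigma$, and applying $\varepsilon$ to their words erases them. So it agrees on the two presentations.

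 \textit{Functoriality.} From now on, we choose diagrams in which the bands contain only strands parallel to their cores. The identity tangle is sent to the identity. A diagram of $T' \circ T$ is obtained from one of $T'$ by replacing the strands in the $j$th band by a cable of the arc $A_j$ of $T$, for every $j$, and by adding the circles of $T$. By Lemma~\ref{L:cable}, this has the same effect as placing the word of $A_j$ as a row on the $j$th cut of $T'$. Hence
 \[
  \langle T' \circ T, \omega'' \rangle = \langle T',\omega' \rangle \circ \langle T,\omega \rangle,
 \]
 where $\omega''$ is obtained by gluing $\omega$ and $\omega'$. The exponent $n - \sigma(T)$ is additive by \eqref{E:Maslov} and \eqref{E:Wall}.

 \textit{Linearity over $H_0$.} Each arc starts downward at its right end and finishes upward at its left end. A row $z \in H_0$ across the top of a diagram therefore acts on the value by the adjoint action. Move this row to the bottom of the square, using Lemma~\ref{L:row}. There it splits into rows $z_{(1)},\ldots,z_{(g)}$, where $z_{(i)}$ lies across both legs of the $i$th band. This band is now the cable of a single cup with word $z_{(i)} \triangleright x_i$. Lemma~\ref{L:cable} gives
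 \[
  z \triangleright \langle T,\omega \rangle (x_1 \otimes \ldots \otimes x_g)
  = \langle T,\omega \rangle \bigl( (z_{(1)} \triangleright x_1) \otimes \ldots \otimes (z_{(g)} \triangleright x_g) \bigr).
 \]

 \textit{Tensor product and braiding.} Under juxtaposition, values are tensored, while $n$ and $\sigma$ add. The braiding has $n = \sigma = 0$. By $(*)$, its crossings amount to a row $R'$ across the ends of the first group of arcs, and a row $R''$ across the ends of the second. It is therefore sent to $x \otimes y \mapsto (R'' \triangleright y) \otimes (R' \triangleright x)$, which is the braiding of $\mods{H_0}$.
\end{proof}

\subsection{Relation with the original construction}

The map $\langle T,\omega \rangle$ is the one defined in \cite[Section~4]{DMW24}; we merely apply antipodes when a word is read, rather than when a bead is placed. It equals $J_H(M(T),\omega,\sigma(T))$, and this triple is preserved by slides, cancellations, and reversals of circles. So Theorem~\ref{T:main} also gives the version of the result for labeled tangles, \cite[Theorem~4.2]{DMW24}.

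\begin{remark}\label{R:signature}
 In \cite[Section~2.2]{DMW24}, the integer attached to $T$ is described as the signature of the linking matrix of its circles in $\R^3$. For compatibility with \eqref{E:Maslov}, this matrix has to be restricted to null-homologous combinations, as we have done; compare \cite[Section~4]{GM09} and \cite{BD21}. For example, let $T \subset V_1$ be the identity tangle together with a $(+1)$-framed parallel of $b_1$. The full linking matrices of $T$ and $T \circ T$ have signatures $1$ and $2$, whereas the Maslov index in \eqref{E:Wall} is that of three distinct lines, and is non-zero.
\end{remark}

\begin{remark}\label{R:half}
 The only property of $\alpha \mapsto \alpha/2$ used above is additivity. The proof is unchanged if degrees range over a second abelian group $G'$, if $\alpha \mapsto \alpha/2$ is any homomorphism $G \to G'$, and if an element $\beta \in G$ used as a degree is read as $\beta/2 + \beta/2$. This accommodates the group $G = \C/2\Z$ of \cite[Section~5]{DMW24}, on which $2$ is not invertible, by taking $G' = \C/\Z$.
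\end{remark}

\end{document}
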